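\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\qint}[1]{[#1]_{q}}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\lcm}{lcm}

\title{Proof of the $1/2$-conjecture of Han--Xiong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2026, Han and Xiong conjectured that, among all positive rational numbers
$r$, the integer-power part of $(q^{r+1};q)_k/(q;q)_k$ is coefficientwise
largest at $r=1/2$. Ono reduced the conjecture to the values $r=1/(2m)$ and
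checked finitely many $k$ by computer. We establish, for all $r$ and $k$, a
stronger inequality for the running sums of the numerators. It implies the
conjecture, and it shows that $1/2$ is the only maximizer when $k\ge2$. The
tools are a correction polynomial, a splitting of Gaussian polynomials, and
injections given by explicit monomials of prescribed degree and weight.
\end{abstract}

\tableofcontents

\section{Introduction}

We use the standard notation
\[
 \qint n=\frac{1-q^n}{1-q},\qquad
 (z;q)_n=\prod_{i=0}^{n-1}(1-zq^i),\qquad
 \qbinom nj=\frac{(q;q)_n}{(q;q)_j(q;q)_{n-j}},
\]
with $\qbinom nj=0$ for $j>n$. For formal power series $U$ and $V$, the
relation $U\ge_qV$ means that $U-V$ has no negative coefficient. This relation
is preserved by addition, and by multiplication with a series that is $\ge_q0$.

Many inequalities between partition functions amount to the nonnegativity of a
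series built from Gaussian polynomials. One example is the monotonicity
conjecture of Friedman, Joichi and Stanton \cite{FJS}. Prellberg and Stanton
\cite{PS} proved it and proposed a refinement, which was recently settled by
Ai, Mu and Zhu \cite{AMZ}.

A question of the same kind arises for Gaussian coefficients with a fractional
upper index. Let $k\ge0$ be an integer and $r>0$ a rational number. The
\emph{integer trace} $T_{r,k}(q)$ is obtained by expanding
\[
 \frac{(q^{r+1};q)_k}{(q;q)_k}
\]
in powers of $q$ and discarding every term whose exponent is not an integer.
Han and Xiong \cite{HX} stated the following $1/2$-conjecture.

\begin{conj}[\cite{HX}]\label{conj:HX}
For every integer $k\ge0$ and every rational number $r>0$,
\[
 T_{1/2,k}(q)\ge_qT_{r,k}(q).
\]
\end{conj}

Han and Xiong proved several special cases, including $k\le3$, and singled out
$r=1/4$ as a separate conjecture \cite[Conjecture~2.3]{HX}. Ono \cite{Ono}
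settled the range $r\ge1/2$, reduced the remaining range to $r=1/(2m)$ with
$m\ge2$, and verified a finite range of $k$ by computer. To our knowledge the
conjecture has remained open, even for $r=1/4$.

Let $N_{r,k}(q)$ be the integer-power part of $(q^{r+1};q)_k$. Since $(q;q)_k$
involves only integer powers,
\begin{equation}\label{eq:T-N}
 T_{r,k}(q)=\frac{N_{r,k}(q)}{(q;q)_k}.
\end{equation}
Both \cite{HX} and \cite{Ono} approach the conjecture through the running sums
of the coefficients of $N_{1/2,k}-N_{r,k}$, and Ono's computation checks that
these sums are nonnegative. Our main result is this stronger statement for all
parameters, with an explicit lower bound.

\begin{thm}\label{thm:strong}
Let $k\ge0$ be an integer and let $r\ne1/2$ be a positive rational number. Then
\[
 \frac{N_{1/2,k}(q)-N_{r,k}(q)}{1-q}\ge_qq^4\qbinom k2 .
\]
\end{thm}

Conjecture~\ref{conj:HX} follows, together with a strict form.

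\begin{thm}\label{thm:main}
Conjecture~\ref{conj:HX} is true. If $r\ne1/2$, then $T_{1/2,k}\ne T_{r,k}$
for $k\ge2$, and
\[
 T_{1/2,k}(q)-T_{r,k}(q)\ge_q\frac{q^4}{1-q}\qquad(k\ge3).
\]
\end{thm}

Let us explain where the difficulty lies. Put
\begin{equation}\label{eq:AB}
 A_j(q)=q^{j(j+1)/2}\qbinom kj,\qquad
 B_j(q)=q^{j/2}A_j(q)\quad(j\text{ even}).
\end{equation}
Then $N_{1/2,k}$ is the sum of all the $B_j$, while $N_{r,k}$ is a signed sum
of some of the polynomials $q^{rj}A_j$. For $r<1/2$ and $j>0$, the polynomial
$q^{rj}A_j$ starts in a lower degree than $B_j$, so a term-by-term comparison
fails. The deficit has to be paid by those $B_i$ which have no counterpart in
$N_{r,k}$. We collect the deficits in a correction polynomial $R(q)$ and the
unused terms in a polynomial $Q(q)$, and obtain
\begin{equation}\label{eq:overview}
 \frac{N_{1/2,k}(q)-N_{r,k}(q)}{1-q}\ge_q\frac{Q(q)}{1-q}-R(q).
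\end{equation}

The proof bears some resemblance to that of Ai, Mu and Zhu
\cite[Sections~3--5]{AMZ}. They isolate their obstruction in an explicit
correction made of Gaussian polynomials. They then dominate it by products of
explicit elements of prescribed degree and weight, and they keep different
sources apart by a splitting parameter that can be read off from the image.
Their problem concerns first differences, so their elements must lie in the
kernel of a derivation. Ours concerns running sums, so monomials suffice, and
the weight of the image serves as the splitting parameter. The main step is to
divide each deficit between the two neighbours $B_{j-2}$ and $B_{j+2}$, in
such a way that the shifts used on any one $B_i$ never overlap.

Section~\ref{sec:gauss} gives two inequalities for Gaussian polynomials.
Section~\ref{sec:reduction} constructs $R(q)$ and $Q(q)$ and proves
\eqref{eq:overview}. Section~\ref{sec:domination} shows that the right side of
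\eqref{eq:overview} is at least $B_2(q)$. Theorems~\ref{thm:strong}
and~\ref{thm:main} are deduced in Section~\ref{sec:completion}. No computer
calculation is used.

\section{Gaussian polynomials and explicit multipliers}
\label{sec:gauss}

A monomial $x_0^{m_0}x_1^{m_1}\cdots x_a^{m_a}$ has \emph{degree} $\sum_im_i$
and \emph{weight} $\sum_iim_i$. The monomials of degree $b$ correspond to the
partitions with at most $b$ parts, each at most $a$, where $m_i$ is the number
of parts equal to $i\ge1$. Hence, by \cite[Proposition~1.7.3]{EC1},
\begin{equation}\label{eq:monomials}
 \G_{a,b}(q):=\qbinom{a+b}{a}
 =\sum_{m_0+\cdots+m_a=b}q^{m_1+2m_2+\cdots+am_a}
 \qquad(a,b\ge0).
\end{equation}
We set $\G_{a,b}=0$ for $b<0$, in agreement with the last sum.

\subsection{Multiplication by a monomial}

Spare degree can be converted into a shift of the weight, and the size of the
shift can be chosen freely within an interval.

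\begin{lem}\label{lem:multiply}
Let $a,a',b,b',d$ be integers with $0\le a\le a'$, $b\le b'$ and
$0\le d\le a'(b'-b)$. Then
\[
 \G_{a',b'}(q)\ge_qq^d\,\G_{a,b}(q).
\]
\end{lem}

\begin{proof}
Write $d=i_1+\cdots+i_{b'-b}$ with every summand in $\{0,\ldots,a'\}$.
Multiplication by $x_{i_1}\cdots x_{i_{b'-b}}$ maps the monomials of degree $b$
in $x_0,\ldots,x_a$ injectively to the monomials of degree $b'$ in
$x_0,\ldots,x_{a'}$. It raises the weight by exactly $d$. Now apply
\eqref{eq:monomials}.
\end{proof}

\subsection{Splitting off the two largest part sizes}

\begin{lem}\label{lem:split}
For integers $a\ge2$, $b\ge0$ and $h\ge1$,
\begin{equation}\label{eq:split}
\begin{split}
 \G_{a,b}\le_q{}&q^{ha}\,\G_{a,b-h}+q^{(h+1)(a-1)}\,\G_{a,b-h-1}\\
 &+\sum_{\alpha=0}^{h}\sum_{\beta=0}^{h-1}
   q^{(a-1)\alpha+a\beta}\,\G_{a-2,b-\alpha-\beta}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
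Consider the monomials of degree $b$ in $x_0,\ldots,x_a$. The first term on the
right enumerates those divisible by $x_a^h$, and the second enumerates those
divisible by $x_{a-1}^{h+1}$. Every other monomial is the product of
$x_{a-1}^\alpha x_a^\beta$, for a unique pair with $0\le\alpha\le h$ and
$0\le\beta\le h-1$, and a monomial of degree $b-\alpha-\beta$ in
$x_0,\ldots,x_{a-2}$. These are enumerated by the double sum. Thus each
monomial is counted at least once.
\end{proof}

\section{An algebraic reduction by a correction polynomial}
\label{sec:reduction}

From now on $k\ge0$ is fixed, and $A_j$ and $B_j$ are as in \eqref{eq:AB}. Both
vanish for $j>k$, so all sums over $j$ below are finite. Note that $B_0=1$ and
$B_2=q^4\qbinom k2$.

\subsection{Construction of the correction}

The finite $q$-binomial theorem \cite[(3.3.6)]{Andrews} states that
\[
 (z;q)_k=\sum_{j=0}^k(-z)^jq^{j(j-1)/2}\qbinom kj .
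\]
Take $z=q^{r+1}$, and let $c$ be the denominator of $r$ in lowest terms. The
$j$th summand has integer exponents exactly when $c\mid j$. This gives the
trace formulas used in \cite{HX,Ono}:
\begin{equation}\label{eq:trace}
 N_{r,k}=\sum_{j\ge0,\ c\mid j}(-1)^jq^{rj}A_j,
 \qquad
 N_{1/2,k}=\sum_{j\ge0,\ 2\mid j}B_j .
\end{equation}
Put $M=\lcm(2,c)$ and $J=\{M,2M,3M,\ldots\}$. The terms of $N_{r,k}$ with odd
$j$ have nonpositive coefficients, and therefore
\begin{equation}\label{eq:drop}
 N_{r,k}\le_q1+\sum_{j\in J}q^{rj}A_j .
\end{equation}

In the rest of this section and in Section~\ref{sec:domination}, we assume
$0<r<1/2$. Then $c\ge3$, so either $M\ge6$, or $M=4$ and $r=1/4$.

\begin{de}\label{de:correction}
For $j\in J$, let
\begin{equation}\label{eq:t}
 t_j=\begin{cases}
  j/4,&M=4,\\
  j/2-1,&M\ge6,
 \end{cases}
 \qquad
 R_j(q)=q^{-t_j}\qint{t_j}B_j(q).
\end{equation}
The \emph{correction} $R(q)$ and the sum $Q(q)$ of the unused terms are
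\[
 R(q)=\sum_{j\in J}R_j(q),
 \qquad
 Q(q)=\sum_{\substack{i\ge2\text{ even}\\ i\notin J}}B_i(q).
\]
\end{de}

Each $t_j$ is an integer with $1\le t_j<j/2$, so $R_j$ is a polynomial.

\subsection{Reduction of the inequality for running sums}

\begin{prop}\label{prop:reduction}
If $0<r<1/2$, then
\[
 \frac{N_{1/2,k}-N_{r,k}}{1-q}\ge_q\frac{Q}{1-q}-R .
\]
\end{prop}

\begin{proof}
Let $j\in J$. If $M=4$, then $rj=j/4=j/2-t_j$. If $M\ge6$, then $rj$ is a
positive integer and $j/2-t_j=1$. In both cases $rj\ge j/2-t_j$. Since
$A_j\ge_q0$, it follows that
\[
 \frac{q^{rj}A_j}{1-q}\le_q\frac{q^{-t_j}B_j}{1-q}=\frac{B_j}{1-q}+R_j .
\]
Summing over $J$ and using \eqref{eq:drop}, we get
\[
 \frac{N_{r,k}}{1-q}\le_q\frac{1}{1-q}\Bigl(1+\sum_{j\in J}B_j\Bigr)+R .
\]
By \eqref{eq:trace}, the expression in parentheses equals $N_{1/2,k}-Q$.
\end{proof}

\section{Positivity of coefficients of
\texorpdfstring{$Q(q)/(1-q)-R(q)$}{Q(q)/(1-q)-R(q)}}
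\label{sec:domination}

We first bound a single $R_j$ in terms of $B_{j+2}$ and $B_{j-2}$, and then add
these bounds. Fix $j\in J$ with $j\le k$, and write $t=t_j$ and $l=k-j$. By
\eqref{eq:t}, exactly one row of the following table applies. That row defines
a threshold $h$ and an offset $o_j$.
\begin{equation}\label{eq:table}
\begin{array}{c|l|c|c|c}
 \text{Case}&\text{range}&t&h&o_j\\ \hline
 1&M\ge6&j/2-1&3&2\\
 2&M=4,\ j\ge8&j/4&3&2t-2\\
 3&M=4,\ j=4&1&4&3
\end{array}
\end{equation}
In Cases 1 and 2 we have
\begin{equation}\label{eq:basic}
 t\ge2,\qquad o_j\ge2,\qquad j-t\ge4 .
\end{equation}

Put $\kappa=j(j+2)/2$. By \eqref{eq:AB},
\begin{equation}\label{eq:neighbours}
 B_j=q^{\kappa}\G_{j,l},\qquad
 B_{j-2}=q^{\kappa-2j}\G_{j-2,l+2},\qquad
 B_{j+2}=q^{\kappa+2j+4}\G_{j+2,l-2}.
\end{equation}
Apply Lemma~\ref{lem:split} with $a=j$ and $b=l$, and multiply by
$q^{\kappa-t}$. This yields
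\begin{equation}\label{eq:pieces}
 q^{-t}B_j\le_qU_1+U_2+\sum_{\alpha=0}^{h}\sum_{\beta=0}^{h-1}D_{\alpha,\beta},
\end{equation}
where
\begin{align*}
 U_1&=q^{\kappa-t+hj}\,\G_{j,l-h},\\
 U_2&=q^{\kappa-t+(h+1)(j-1)}\,\G_{j,l-h-1},\\
 D_{\alpha,\beta}&=q^{\kappa-t+(j-1)\alpha+j\beta}\,\G_{j-2,l-\alpha-\beta}.
\end{align*}

\subsection{The pieces sent to \texorpdfstring{$B_{j+2}$}{B(j+2)}}

\begin{lem}\label{lem:up}
We have $U_1\le_qB_{j+2}$ and $U_2\le_qq^tB_{j+2}$.
\end{lem}

\begin{proof}
By \eqref{eq:neighbours}, the two assertions are equivalent to
\[
 q^{d_1}\G_{j,l-h}\le_q\G_{j+2,l-2},
 \qquad
 q^{d_2}\G_{j,l-h-1}\le_q\G_{j+2,l-2},
\]
where
\[
 d_1=(h-2)j-t-4,\qquad d_2=(h-1)j-h-2t-5 .
\]
By Lemma~\ref{lem:multiply}, it is enough to check that
\[
 0\le d_1\le(h-2)(j+2),\qquad 0\le d_2\le(h-1)(j+2).
\]
The upper bounds are clear. In Cases 1 and 2 we have $d_1=j-t-4$ and
$d_2=2d_1$, which are nonnegative by \eqref{eq:basic}. In Case 3 we have
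$d_1=3$ and $d_2=1$.
\end{proof}

The lemma also covers $l<2$. In that case $B_{j+2}=0$, and $U_1=U_2=0$ as well.

\subsection{The pieces sent to \texorpdfstring{$B_{j-2}$}{B(j-2)}}

For $0\le\alpha\le h$ and $0\le\beta\le h-1$, define the shift
\begin{equation}\label{eq:shift}
 s(\alpha,\beta)=
 \begin{cases}
  o_j+(3\alpha+\beta)t,&\text{in Cases 1 and 2},\\
  3+\alpha+5\beta,&\text{in Case 3}.
 \end{cases}
\end{equation}
The next lemma shows that the shift determines the piece, and that it can be
realized by a monomial multiplier.

\begin{lem}\label{lem:down}
The numbers $s(\alpha,\beta)$ are distinct elements of
$\{o_j,\,o_j+t,\,o_j+2t,\ldots\}$, and
\[
 D_{\alpha,\beta}\le_qq^{s(\alpha,\beta)}B_{j-2}.
\]
\end{lem}

\begin{proof}
In Cases 1 and 2 we have $0\le\beta\le2$, so $3\alpha+\beta$ determines
$(\alpha,\beta)$. In Case 3 we have $0\le\alpha\le4$, so $\alpha+5\beta$
determines $(\alpha,\beta)$; moreover $o_j=3$ and $t=1$. This proves the first
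assertion.

Write $s=s(\alpha,\beta)$. By \eqref{eq:neighbours}, the second assertion is
equivalent to
\[
 q^{d}\,\G_{j-2,l-\alpha-\beta}\le_q\G_{j-2,l+2},
 \qquad d=2j+(j-1)\alpha+j\beta-s-t .
\]
Lemma~\ref{lem:multiply} gives this inequality when
$0\le d\le(\alpha+\beta+2)(j-2)$, that is, when
\begin{equation}\label{eq:range}
 4+\alpha+2\beta\le s+t\le2j+(j-1)\alpha+j\beta .
\end{equation}

In Cases 1 and 2, \eqref{eq:basic} gives $s+t\ge4+6\alpha+2\beta$, which proves
the left inequality in \eqref{eq:range}. Since $\beta t\le\beta j$, the right
inequality follows from
\begin{equation}\label{eq:right}
 o_j+t+\alpha(3t-j+1)\le2j .
\end{equation}

\smallskip\noindent\textbf{Case 1.}
Here $j\ge6$ and $\alpha\le3$. The left side of \eqref{eq:right} is
\[
 \frac j2+1+\alpha\Bigl(\frac j2-2\Bigr)\le2j-5 .
\]

\smallskip\noindent\textbf{Case 2.}
Here $j=4t$. The left side of \eqref{eq:right} is
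\[
 3t-2-\alpha(t-1)\le3t-2<2j .
\]

\smallskip\noindent\textbf{Case 3.}
We check \eqref{eq:range} directly. It reads
\[
 4+\alpha+2\beta\le4+\alpha+5\beta\le8+3\alpha+4\beta,
\]
and holds because $\alpha\ge0$ and $0\le\beta\le3$.
\end{proof}

\subsection{Domination of the correction}

\begin{prop}\label{prop:local}
For every $j\in J$, with $o_j$ as in \eqref{eq:table},
\begin{equation}\label{eq:local}
 R_j\le_q\qint{2t_j}B_{j+2}+\frac{q^{o_j}}{1-q}B_{j-2}.
\end{equation}
\end{prop}

\begin{proof}
If $j>k$, then $R_j=0$ and there is nothing to prove. Otherwise
\eqref{eq:pieces} and Lemmas~\ref{lem:up} and~\ref{lem:down} give
\[
 q^{-t}B_j
 \le_q(1+q^t)B_{j+2}+\sum_{\alpha,\beta}q^{s(\alpha,\beta)}B_{j-2}
 \le_q(1+q^t)B_{j+2}+\frac{q^{o_j}}{1-q^t}B_{j-2}.
\]
The second step uses that the shifts are distinct. Now multiply by $\qint t$,
and note that $\qint t(1+q^t)=\qint{2t}$ and $\qint t/(1-q^t)=1/(1-q)$.
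\end{proof}

\begin{prop}\label{prop:domination}
If $0<r<1/2$, then
\[
 \frac{Q}{1-q}-R\ge_qB_2 .
\]
\end{prop}

\begin{proof}
Since $M\ge4$, for $j\in J$ the numbers $j\pm2$ are even, are at least $2$, and
do not belong to $J$. Summing \eqref{eq:local} over $J$ therefore gives
\[
 R\le_q\sum_{\substack{i\ge2\text{ even}\\ i\notin J}}W_i(q)B_i(q),
\]
where
\[
 W_i(q)=\mathbf 1_{i-2\in J}\,\qint{2t_{i-2}}
       +\mathbf 1_{i+2\in J}\,\frac{q^{o_{i+2}}}{1-q}.
\]
As every $B_i\ge_q0$, it suffices to prove
\begin{equation}\label{eq:W}
 W_2\le_q\frac q{1-q},\qquad W_i\le_q\frac1{1-q}\quad(i\ge4).
\end{equation}

Suppose first that $M\ge6$. Then $W_2=0$, because neither $0$ nor $4$ lies in
$J$. No two elements of $J$ differ by $4$, so each $W_i$ has at most one
nonzero summand. Each possible summand is $\le_q1/(1-q)$, and \eqref{eq:W}
follows.

Suppose next that $M=4$. Then the indices are $i\equiv2\pmod4$. We have
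$W_2=q^3/(1-q)$. For $i\ge6$, both $i-2$ and $i+2$ lie in $J$, and
\[
 2t_{i-2}=\frac{i-2}2,\qquad o_{i+2}=2t_{i+2}-2=\frac{i-2}2 .
\]
The first summand of $W_i$ thus contains exactly the exponents below $(i-2)/2$,
and the second contains all the others. Hence $W_i=1/(1-q)$, and \eqref{eq:W}
holds again.
\end{proof}

\section{Proof of main results}
\label{sec:completion}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:strong}}]
Recall that $B_2=q^4\qbinom k2$. For $0<r<1/2$, the theorem follows from
Propositions~\ref{prop:reduction} and~\ref{prop:domination}.

For $r>1/2$ a term-by-term comparison suffices, as in \cite{Ono}. If $j\in J$,
then $rj$ and $j/2$ are integers with $rj>j/2$, so
\[
 \frac{q^{rj}A_j}{1-q}\le_q\frac{qB_j}{1-q}.
\]
Let $S=B_2+B_4+B_6+\cdots$, so that $N_{1/2,k}=1+S$. By \eqref{eq:drop},
\[
 \frac{N_{1/2,k}-N_{r,k}}{1-q}\ge_q\frac{(1+S)-(1+qS)}{1-q}=S\ge_qB_2 .
 \qedhere
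\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
If $k=0$ or $r=1/2$, the two traces are equal. Otherwise \eqref{eq:T-N} and
Theorem~\ref{thm:strong} give
\[
 T_{1/2,k}-T_{r,k}
 =\frac{N_{1/2,k}-N_{r,k}}{1-q}\cdot\frac1{(q^2;q)_{k-1}}
 \ge_q\frac{q^4}{(q^2;q)_{k-1}}\qbinom k2\ge_q0 .
\]
This proves Conjecture~\ref{conj:HX}. For $k\ge2$ the lower bound contains the
term $q^4$, so the two traces differ. For $k\ge3$ we have
$\qbinom k2\ge_q1+q$ and $1/(q^2;q)_{k-1}\ge_q1/(1-q^2)$. The lower bound is
then at least $q^4(1+q)/(1-q^2)=q^4/(1-q)$.
\end{proof}

\begin{rem}
For $r=1/4$, Theorem~\ref{thm:strong} yields the following partition
inequality for all $k,n\ge0$. The total number of partitions of
$0,4,\ldots,4n$ into distinct parts from $\{5,9,\ldots,4k+1\}$ is at most the
total number of partitions of $0,2,\ldots,2n$ into distinct parts from
$\{3,5,\ldots,2k+1\}$.
\end{rem}

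\begin{rem}
The factor $1/(1-q)$ in Theorem~\ref{thm:strong} cannot be removed for all $k$.
As observed in \cite{HX}, a negative coefficient already occurs in
\[
 N_{1/2,4}-N_{1/4,4}=q^4+q^5+2q^6+q^7+q^8-q^{11}+q^{12}.
\]
Han and Xiong also conjecture that $N_{1/2,k}\ge_qN_{1/4,k}$ for $k\ge19$
\cite[Conjecture~6.5]{HX}. That separate statement is not proved here.
\end{rem}

\end{document}
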